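\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\newtheorem{construct}[theo]{Construction}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cN}{\overline{N}}
\newcommand{\ce}{\overline{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nib}[1]{\medskip\noindent{\bf #1}}

\title[Multipartite packings by large cliques]{The multipartite Hajnal--Szemer\'edi theorem for cliques of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Keevash and Mycroft found the exact partite minimum degree that forces a perfect $K_k$-packing in a balanced $r$-partite graph, together with the only exceptional graphs, assuming that the vertex classes are sufficiently large in terms of $r$. We show that their conclusion holds as soon as the graph has $k^C$ vertices, where $C$ is an absolute constant. In particular, the modified Fischer conjecture is true for cliques whose size is a small power of the number of vertices. The proof is self-contained and uses no regularity lemma.
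\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Hajnal and Szemer\'edi~\cite{HS}, the vertices of a graph of order $N$ and minimum degree at least $(k-1)N/k$ can be partitioned into copies of $K_k$ whenever $k \mid N$. Such a partition is called a \emph{perfect $K_k$-packing}. That theorem needs no relation between the sizes of $N$ and $k$, and our aim is to bring its multipartite version closer to this generality. For an $r$-partite graph $G$ with vertex classes $V_1,\dots,V_r$ of size $n$, let $\delta^*(G)$ be the least number of neighbours that a vertex has in a class other than its own.

Fischer~\cite{F} conjectured that when $r=k$ the condition $\delta^*(G)\ge (k-1)n/k$ gives a perfect $K_k$-packing. An example of Catlin~\cite{C} shows that this can fail by parity, and the \emph{modified Fischer conjecture} (see K\"uhn and Osthus~\cite{KO}) asserts that there are no other counterexamples. For large $n$, Magyar and Martin~\cite{MM} settled $k=3$ and Martin and Szemer\'edi~\cite{MSz} settled $k=4$. Han and Zhao~\cite{HZ} later treated these two cases by absorption. Approximate versions for fixed $k$ are due to Csaba and Mydlarz~\cite{CM}, Lo and Markstr\"om~\cite{LM}, and Keevash and Mycroft~\cite{KM1}. Keevash and Mycroft~\cite{KM2} then proved the exact statement for all $r\ge k$ and $n\ge n_0(r,k)$. Their argument depends on hypergraph regularity and gives no explicit $n_0$.

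More recent work allows $k$ to grow with $n$, at the price of a stronger degree condition. For $r=k$ and fixed $\eps>0$, suppose that $\delta^*(G)\ge n-(1-\eps)n/k$. Chakraborti and Tran~\cite{CT} obtained an almost perfect packing under this condition, and Zhang~\cite[Corollary~1.3]{Z2} obtained a perfect one whenever $n$ is large in terms of $\eps$ alone. To our knowledge, the conjectured degree itself has been reached for general $k$ only in the range of~\cite{KM2}. We reach it under a polynomial bound on the total number of vertices. The graph $\Gamma_{n,r,k}$ is described in Construction~\ref{gamma}.

\begin{theo}\label{main}
There is an absolute constant $C$ with the following property. Suppose that $r\ge k\ge2$, $k\mid rn$ and $rn\ge k^C$. If $G$ is an $r$-partite graph with classes of size $n$ and $\delta^*(G)\ge(k-1)n/k$, then either $G$ has a perfect $K_k$-packing, or $k\mid n$, $rn/k$ is odd and $G\cong\Gamma_{n,r,k}$.
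\end{theo}

This contains the main theorem of~\cite{KM2} and extends it in two ways. Taking $r=k$, it proves the modified Fischer conjecture for all $k\le n^{1/C}$. Also, the classes need not be large when there are many of them, so for each $k$ only finitely many pairs $(r,n)$ remain undecided. The degree bound cannot be lowered, as an independent set with $\lfloor n/k\rfloor+1$ vertices in each class prevents a perfect $K_k$-packing. The exceptional graphs are those of Catlin, as generalised in~\cite{KM2}.

\begin{construct}\label{gamma}
Let $k\mid n$. In each of $r$ classes of size $n$, give each of the labels $1,\dots,k$ to $n/k$ vertices. In $\Gamma_{n,r,k}$, two vertices from different classes are adjacent unless their labels are $1$ and $2$, or their labels are equal and at least $3$.
\end{construct}

Each label other than $1$ and $2$ marks an independent set of size $rn/k$, so it occurs exactly once in every clique of a perfect packing. The other two vertices of the clique then have the same label. Thus the $rn/k$ vertices with label $1$ are covered in pairs, which is impossible when $rn/k$ is odd.

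In Section~\ref{sec:frac} we construct an almost perfect packing that admits many local exchanges. Section~\ref{sec:outline} explains how it will be used, and Section~\ref{sec:rows} sets up the structure we need in $G$. The two main cases are handled in Sections~\ref{sec:few} and~\ref{sec:many}, and Theorem~\ref{main} is deduced in Section~\ref{sec:proof}. The only outside results we use are the theorems of Hall, K\H{o}nig and Tutte, the separating hyperplane theorem, and the Chernoff--Hoeffding bounds.

\nib{Notation.} All our parameters depend polynomially on one another: $x\ll y$ means that $0<x\le y^c$ for a sufficiently large \emph{absolute} constant $c$. We write $O^*(x)$ for a quantity of absolute value at most $k^cx$, where $c$ is an absolute constant that does not depend on the choice of parameters. A clique is identified with its vertex set, and a \emph{packing} is a family of disjoint $k$-cliques. For a vertex set $A$ we put $A_j=A\cap V_j$. We write $e(A)$ and $e(A,B)$ for the numbers of edges inside $A$ and between $A$ and $B$, and $[k]$ for $\{1,\dots,k\}$.

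\section{Fractional and almost perfect packings}\label{sec:frac}

We refer to the vertex classes as \emph{columns}. Two vertices \emph{conflict} if they lie in different columns and are not adjacent. Let $\cN(x)$ be the set of vertices that conflict with $x$, let $\cN_j(x)=\cN(x)\cap V_j$, and let $\ce(A,B)$ be the number of conflicts between $A$ and $B$. A \emph{$(k,D)$-graph} is a $k$-partite graph on $V=V_1\cup\dots\cup V_k$, with columns of size $n=kD$, in which $|\cN_j(x)|\le D$ for all $x$ and $j$. A \emph{transversal} is a set with one vertex in each column.

In a $(k,D)$-graph, any $k-m$ vertices have at least $mD$ common neighbours in each column that they miss. So we may generate a $k$-clique as follows. Order the columns uniformly at random, and select a vertex from each in turn. When $m$ columns are still unused, select the next vertex uniformly from a \emph{menu} of exactly $mD$ common neighbours of the earlier vertices. A \emph{greedy rule} specifies the menus as a function of the ordering and the earlier selections. Note that the first menu is always a whole column. For a family $\mc F$ of $k$-cliques, let $\pi(\mc F)$ be the minimum, over all greedy rules, of the probability that the output lies in $\mc F$.

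Call a probability distribution on $k$-cliques \emph{fair} if it covers each vertex with probability $1/n$. Up to scaling this is a perfect fractional packing, and these were shown to exist by duality in~\cite{KM1,LM}. We use the greedy duality argument of~\cite{KM1} as one step in proving more: a fair distribution can be made to contain a $1/k$ share of a mixture of greedy rules.

\begin{lemma}\label{fair}
Every $(k,D)$-graph has a fair distribution $\mu$ such that $\mu(\mc F)\ge\pi(\mc F)/k$ for every family $\mc F$ of $k$-cliques.
\end{lemma}

\begin{proof}
Identify each $k$-clique with its characteristic vector. Let $\mc P$ be the convex hull of these vectors, and $\mc S$ the convex hull of the expected outputs of the greedy rules. It suffices to show that the vector with all coordinates $1/n$ lies in $\frac1k\mc S+\frac{k-1}k\mc P$. By the separating hyperplane theorem, it is enough to find, for each $w:V\to\mathbb R$, a greedy rule whose output $Q$ satisfies
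\begin{equation}\label{eq:dual}
\E\, w(Q)-\omega\le k\,(w(V)/n-\omega),
\end{equation}
where $\omega$ is the least weight of a $k$-clique.

Order the vertices by weight, breaking ties arbitrarily. Our rule maintains the current clique $K$ and, for each of the $m$ unused columns $V_c$, a set $U_c\sub V_c$ of $mD$ common neighbours of $K$. Initially $U_c=V_c$. The next vertex $v$ is drawn from the set belonging to the next column. From every other $U_c$ we then delete the conflicts of $v$, and keep the lightest $(m-1)D$ of the remaining vertices. Put
\[
\Phi=w(K)+\sum_c \frac{w(U_c)}{mD}-\omega ,
\]
where the sum is over the unused columns. Then $\Phi$ starts at $w(V)/n-\omega$ and ends at $w(Q)-\omega$.

Fix a state with $m\ge1$. Let $w_c(i)$ be the weight of the $i$th lightest vertex of $U_c$, let $M_c=w_c((m-1)D+1)$, and set
\[
t_c=\frac1{mD}\sum_{u\in U_c}(w(u)-M_c)^+,\qquad g_c=\frac1{mD}\sum_{u\in U_c}(M_c-w(u))^+ ,
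\]
where $x^+=\max\{x,0\}$. The mean weight on $U_c$ is $M_c+t_c-g_c$. For each of the $m$ cyclic shifts of the list of unused columns, extend $K$ to a $k$-clique by always taking the lightest possible vertex of $U_c$. A vertex of $U_c$ chosen after $l$ others has weight at most $w_c(lD+1)$. Averaging over the shifts gives
\[
\omega\le w(K)+\sum_c\frac1m\sum_{l=0}^{m-1}w_c(lD+1)\le w(K)+\sum_c(M_c-g_c).
\]
Therefore $\sum_c t_c\le\Phi$.

Now let $m\ge2$, and take one step of the rule. In a column that stays unused, each of the lightest $(m-1)D$ vertices of $U_c$ is lost only if it conflicts with $v$, and this has probability at most $1/m$. So the expected mean weight on the new $U_c$ is at most $M_c+\frac m{m-1}t_c-g_c$. Also, $\E\,w(v)$ is the mean weight on the set from which $v$ is drawn. Hence the expected new value of $\Phi$ is at most
\[
\Phi+\frac1{m-1}\sum_c t_c\le\frac m{m-1}\,\Phi .
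\]
The step with $m=1$ leaves $\Phi$ unchanged in expectation. As $\prod_{m=2}^k\frac m{m-1}=k$, we obtain~\eqref{eq:dual}.
\end{proof}

Passing from fractional packings of random subsets to an almost perfect packing is a familiar strategy (see~\cite{AFHRRS}). The following direct rounding argument keeps the dependence on $k$ polynomial.

\begin{lemma}\label{almost}
Suppose that $1/D\ll\theta\ll1/k$. Let $\mu$ be a fair distribution in a $(k,D)$-graph $G$, and fix at most $e^{\sqrt n}$ families of $k$-cliques, each of $\mu$-measure at least $\theta$. Then $G$ has a packing of size at least $n-n^{2/3}$ that contains at least $n^{3/4}$ members of each family.
\end{lemma}

\begin{proof}
We remove $n$ disjoint transversals, one at a time. In each of the first $s=\lfloor n^{4/5}\rfloor$ steps, draw a clique independently from $\mu$. Replace each of its vertices that has already been removed by a uniformly random remaining vertex of the same column, and remove the resulting transversal.

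At a later step, with $m$ vertices left in each column, put $D'=\lceil m/k+n^{3/5}\rceil$. If some vertex has more than $D'$ remaining conflicts in one column, the step \emph{fails}, and we remove a uniformly random transversal. Otherwise, temporarily add $kD'-m\le2kn^{3/5}$ vertices without conflicts to each column of the remaining graph. This gives a $(k,D')$-graph, and we draw a clique from a fair distribution in it, using Lemma~\ref{fair}. Replace any temporary vertices of this clique by uniformly random remaining vertices of the same columns, and remove the result.

Given the history, the vertex removed from any one column is always uniform among those remaining there. Thus at each step the remaining part of a column is a uniformly random $m$-subset. By Hoeffding's bound for the hypergeometric distribution, a step fails with probability at most $k^2n\exp(-2n^{1/5})$. Call a step \emph{wasted} if it fails or involves a replacement. The expected number of wasted steps is at most
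\[
ks^2/n+\sum_{m=1}^n\frac{2k^2n^{3/5}}m+k^2n^2\exp(-2n^{1/5})\le n^{2/3}/2 .
\]
So with probability at least $1/2$ at most $n^{2/3}$ steps are wasted. By Chernoff's bound, the probability that some family receives fewer than $\theta s/2$ of the first $s$ draws is at most $e^{\sqrt n-\theta s/8}<1/2$. Since $\theta s/2-n^{2/3}\ge n^{3/4}$, in some outcome the steps that are not wasted give the required packing.
\end{proof}

\section{Outline of the proof}\label{sec:outline}

Call a $(k,D)$-graph \emph{exceptional} if $n=kD$ is odd and the graph is a copy of $\Gamma_{n,k,k}$ on the given columns. By adding vertices and merging classes we will reduce Theorem~\ref{main} to the following case.

\begin{theo}\label{square}
There is an integer $C_0$ such that, for $k\ge3$ and $D\ge k^{C_0}$, every $(k,D)$-graph that is not exceptional has a perfect packing.
\end{theo}

We adopt the picture of rows and columns from~\cite{KM2}, although for us a row will always be a nearly independent set with about $D$ vertices in each column. The vertices outside the rows form the \emph{core}. When there are at most $k-3$ rows, we argue in three steps.
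\begin{enumerate}[(i)]
\item Take an almost perfect packing from Lemma~\ref{almost}.
\item Adjust it so that no row contains more than its share of the uncovered vertices.
\item Turn the remaining transversals into cliques, by exchanging their vertices with vertices of the packing.
\end{enumerate}
Step (iii) is in the spirit of the absorbing method~\cite{RRS}, and of the exchanges in Kierstead and Kostochka's proof~\cite{KK} of the Hajnal--Szemer\'edi theorem. Lemma~\ref{fair} supplies the exchanges. Indeed, menus of sizes $(k-1)D,\dots,2D$ all yield neighbours of a given vertex with probability at least
\begin{equation}\label{eq:tele}
\prod_{m=2}^{k-1}(1-1/m)\ge1/k,
\end{equation}
so only the last menu needs attention.

The order of these steps matters. In~\cite{KM2} the graph is split repeatedly, with a new error parameter each time, which creates enough room to delete all atypical vertices at the outset. For a polynomial bound we can afford only boundedly many parameters, so our core may contain sets that only just fail to be rows. We therefore apply Lemma~\ref{almost} to the whole graph, where the degree condition is exact, and make the corrections afterwards.

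When there are at least $k-2$ rows, the core is either negligible or needs only a perfect matching. In this case we can follow the plan of~\cite{KM2}: cover the atypical vertices, equalise the sizes, correct one parity, and join up the rows.

\section{Row decompositions}\label{sec:rows}

A $(k,D)$-graph is \emph{reduced} if every edge, with at most one exception, has an end with exactly $D$ conflicts in the column of the other end. Throughout Sections~\ref{sec:rows}--\ref{sec:many} we assume that $k\ge3$ and that $G$ is a reduced $(k,D)$-graph.

\subsection{Rows}
An \emph{$\eps$-row} is a set $A$ such that $|A_j|\ge(1-\eps)D$ for all $j$ and $G[A]$ has maximum degree at most $\eps D$. For $v\in A\sm V_j$ it follows that
\begin{equation}\label{eq:row}
|A_j|\le(1+\eps)D,\qquad|\cN_j(v)\cap A|\ge(1-2\eps)D,\qquad|\cN_j(v)\sm A|\le2\eps D .
\end{equation}
Let $q(\eps)$ be the largest number of disjoint $\eps$-rows in $G$. This is non-decreasing in $\eps$, and is at most $k$ when $\eps\ll1/k$.

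\begin{prop}\label{sparse}
Let $1/D\le\alpha\le1$.
\begin{enumerate}[(i)]
\item Suppose that $X\sub V_i$ and $Y\sub V_j$, where $i\ne j$, have size at most $(1+\alpha)D$, and that at most $\alpha D^2$ conflicts between $V_i$ and $V_j$ have exactly one end in $X\cup Y$. Then $e(X,Y)\le6\alpha D^2$.
\item Suppose that $|A_j|\ge(1-\alpha)D$ for all $j$ and $e(A)\le\alpha D^2$. Then the vertices of degree at most $\sqrt\alpha D$ in $G[A]$ form a $3\sqrt\alpha$-row.
\end{enumerate}
\end{prop}

\begin{proof}
A vertex $u\in X$ with $D$ conflicts in $V_j$ has at most $\alpha D+|\cN_j(u)\sm Y|$ neighbours in $Y$, and similarly with $X$ and $Y$ interchanged. As $G$ is reduced, $e(X,Y)\le\alpha D(|X|+|Y|)+\alpha D^2+1$, which gives (i). For (ii), at most $2\sqrt\alpha D$ vertices of $A$ have larger degree.
\end{proof}

\begin{lemma}\label{decomp}
Suppose that $1/D\ll\eps\ll\eta\ll\beta\ll1/k$, and let $q=q(\eps)$. There is a partition $W^0,W^1,\dots,W^q$ of $V$, and a set of at most $\eta D$ \emph{bad} vertices, the others being \emph{good}, such that the following hold.
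\begin{enumerate}[({W}1)]
\item For $i\in[q]$ the set $W^i$ is a $2\beta$-row and $|W^i_j|=(1\pm\eta)D$ for all $j$. Also $|W^0_j|=(k-q\pm\eta)D$ for all $j$.
\item For $0\le i\le q$, each good vertex of $W^i$ has at most $\eta D$ conflicts outside $W^i$.
\item No vertex of $W^0$ lies in an $\eps$-row, and each vertex of $W^0$ has more than $\beta D$ neighbours in each of $W^1,\dots,W^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take disjoint $\eps$-rows $A^1,\dots,A^q$, with union $A$. For $i\in[q]$ let $W^i\supseteq A^i$ consist of the vertices with at most $\beta D$ neighbours in $A^i$. A vertex of $W^i\sm V_j$ has more than $D/2$ conflicts in $A^i_j$, so these sets are disjoint. Let $W^0$ contain all other vertices. Call a vertex bad if it lies outside $A$ and has more than $\sqrt\eps D$ conflicts in $A$. By~\eqref{eq:row} there are $O^*(\sqrt\eps)D$ bad vertices, and they include every vertex of $W^i\sm A^i$ for $i\in[q]$. Together with~\eqref{eq:row}, this gives (W1) and (W2).

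Any $\eps$-row $B$ meets some $A^i$. Applying~\eqref{eq:row} to a common vertex gives $|A^i_j\cap B_j|\ge(1-4\eps)D$ for all columns but one, and a common vertex from a different column gives the same bound for that one. Thus $|A^i\sm B|\le5k\eps D$, so $B\sub W^i$. This proves the first part of (W3), and the second holds by definition.
\end{proof}

Once such a partition is fixed, we call $W^1,\dots,W^q$ \emph{the rows}, their vertices \emph{row vertices}, and $W^0$ the \emph{core}. The next lemma shows that an oversized row has many more disjoint edges than are needed to compensate for its size.

\begin{lemma}\label{excess}
Suppose that $\beta\ll1/k$. Let a $2\beta$-row $W$ be partitioned into $|W|-s$ non-empty cliques, so that no two parts of size one are adjacent. Then $|W|-n\le s/2k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:row} we have $|W|-n\le2k\beta D$, so we may assume that $s<D/8$. Let $X$ be the union of the parts of size at least two, so $|X|\le2s$. For each $j$ there are at least $D/2$ vertices in $W\sm(X\cup V_j)$. Each has at least $|W_j|-D$ neighbours in $W_j$, and all of these lie in $X_j$. Hence $(|W_j|-D)D/2\le2\beta D|X_j|$. Summing over $j$ gives $|W|-n\le8\beta s$.
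\end{proof}

\subsection{Vertices outside the rows}
For $x,z\notin V_c$, say that $z$ \emph{$\gamma$-helps} $x$ in $V_c$ if
\[
|\cN_c(x)\sm\cN_c(z)|\le(1-\gamma)D .
\]
Then any $D$ neighbours of $z$ in $V_c$ include at least $\gamma D$ neighbours of $x$, which is what we need for the last menu of a greedy rule. The condition holds if $|\cN_c(x)|\le(1-\gamma)D$, or if $x$ and $z$ have at least $\gamma D$ common conflicts in $V_c$.

A vertex $x$ is \emph{$\gamma$-loose via $(j,c)$}, where $V_j,V_c$ are distinct columns not containing $x$, if at least $\gamma D$ neighbours of $x$ in $V_j$ $\gamma$-help $x$ in $V_c$. It is \emph{$\gamma$-loose} if this holds for some $(j,c)$. It is \emph{$\gamma$-free} if it is $\gamma$-loose, or if at least $\gamma D$ $\gamma$-loose vertices of its own column each $\gamma$-help it in some column. All these properties persist when $\gamma$ is decreased.

If $x$ is $\gamma$-loose via $(j,c)$, then
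\begin{equation}\label{eq:loose}
\ce(\cN_j(x),\cN_c(x))\le(1-\gamma^2/2)D^2 .
\end{equation}
To see this, write the left side as $(1-a)D^2$. Then $|\cN_c(x)|\ge(1-a)D$, so each helper has at least $(\gamma-a)D$ conflicts in $\cN_c(x)$. On the other hand, at most $aD^2$ conflicts join $\cN_c(x)$ to $V_j\sm\cN(x)$. Thus $\gamma(\gamma-a)\le a$, giving~\eqref{eq:loose}. For a vertex of an $\alpha$-row the left side of~\eqref{eq:loose} is at least $(1-5\alpha)D^2$. Hence
\begin{equation}\label{eq:notloose}
\text{if $\alpha\ll\gamma\ll1/k$, then no vertex of an $\alpha$-row is $\gamma$-loose.}
\end{equation}
We now prove a partial converse.

\begin{lemma}\label{free}
Suppose that $1/D\ll\gamma\ll\eps\ll1/k$. Then every vertex that is not $\gamma$-free lies in an $\eps$-row.
\end{lemma}

\begin{proof}
We omit the prefix $\gamma$. First let $y\in V_1$ be any vertex that is not loose. Then $|\cN_c(y)|>(1-\gamma)D$ for all $c\ne1$. Also, for distinct $j,c\ne1$, at most $\gamma D^2+\gamma Dn$ conflicts join $\cN_c(y)$ to $V_j\sm\cN(y)$. Proposition~\ref{sparse}(i) therefore gives
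\begin{equation}\label{eq:tight}
e(\cN(y))=O^*(\gamma)D^2 .
\end{equation}

Now suppose that $x$ is not free, say $x\in V_1$. We claim that
\begin{equation}\label{eq:back}
\ce(V_1,\cN_2(x))\ge(1-O^*(\gamma))D^2 .
\end{equation}
Let $Z$ be the set of vertices of $\cN_2(x)$ with fewer than $D$ conflicts in $V_1$. If $|Z|<2\gamma D$, then~\eqref{eq:back} is immediate. Otherwise, consider any $y\in V_1$ with $|\cN_2(y)|\le(1-\gamma)D$. It is loose, and as $G$ is reduced it conflicts with all but at most one vertex of $Z$, so it helps $x$. There are thus fewer than $\gamma D$ such $y$. It follows that $\ce(V_1,V_2)\ge nD-O^*(\gamma)D^2$, which implies~\eqref{eq:back}.

Let $Y$ be the set of $y\in V_1$ that are not loose and satisfy $|\cN_2(x)\cap\cN_2(y)|\ge\sqrt\gamma D$. Note that $x\in Y$. As $x$ is not free, the left side of~\eqref{eq:back} is at most $|Y|D+\gamma D^2+\sqrt\gamma Dn$. So $|Y|\ge(1-O^*(\sqrt\gamma))D$.

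Fix $y\in Y$. By~\eqref{eq:tight} for $x$ and $y$, some $u\in\cN_2(x)\cap\cN_2(y)$ has only $O^*(\sqrt\gamma)D$ neighbours in $\cN(x)\cup\cN(y)$. Since $u$ has at most $D$ conflicts in each column,
\[
|\cN_j(x)\cup\cN_j(y)|\le(1+O^*(\sqrt\gamma))D
\]
for all $j\ge3$. In particular $|\cN_3(x)\cap\cN_3(y)|\ge D/2$, so the same argument with $u\in V_3$ gives this bound for $j=2$. Hence $y$ has $O^*(\sqrt\gamma)D$ neighbours in $\cN(x)$. The lemma follows from Proposition~\ref{sparse}(ii) applied to $Y\cup\cN(x)$, in which $x$ is isolated.
\end{proof}

Lemma~\ref{free} and (W3) show that every core vertex is free. With (W1) this gives the following.

\begin{coro}\label{manyfree}
Suppose that $1/D\ll\gamma\ll\eps\ll1/k$ and $q(\eps)\le k-2$. Then each column contains at least $3D/2$ $\gamma$-free vertices, and hence at least $\gamma D$ $\gamma$-loose vertices. \qed
\end{coro}

Finally, we show that a single loose vertex forces triangles. The proof begins with a tripartite form of Goodman's count~\cite{G} of monochromatic triangles.

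\begin{lemma}\label{triangles}
Suppose that $\zeta\ll\gamma\ll1/k$. Let $x\in V_3$ be $\gamma$-loose via $(1,2)$, and let $R_j\sub V_j$ have size at least $(2-\zeta)D$ for $j\in[3]$. Then either $R_1\cup R_2\cup R_3$ spans at least $\zeta D^3$ triangles, or $x$ forms a triangle with at least $\zeta D^2$ edges between $R_1$ and $R_2$.
\end{lemma}

\begin{proof}
Suppose not. Add or delete vertices so that each $R_j$ has size $2D$. The two counts are now at most $13\zeta D^3$ and $5\zeta D^2$. Choose $v_j\in R_j$ uniformly and independently, and let $s_{ij}$ be $1$ if $v_iv_j$ is an edge and $-1$ otherwise. Given $v_1$, the signs $s_{12}$ and $s_{13}$ are independent with non-negative means, so $\E\,s_{12}s_{13}\ge0$. By symmetry, the three signs agree with probability
\[
\tfrac14\,\E(1+s_{12}s_{13}+s_{12}s_{23}+s_{13}s_{23})\ge\tfrac14 .
\]
So at least $(2-13\zeta)D^3$ triples conflict pairwise. Each conflict lies in at most $D$ of them, whence $\ce(R_1,R_2)\ge(2-13\zeta)D^2$.

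For $j=1,2$ let $X_j=R_j\sm\cN(x)$, so that $|X_j|\ge D$. We have
\[
|X_1||X_2|-5\zeta D^2\le\ce(X_1,X_2)\le D\min\{|X_1|,|X_2|\},
\]
and so $|X_j|\le(1+5\zeta)D$. The number of conflicts between $R_1$ and $R_2$ that meet $X_1\cup X_2$ is at most $D|X_1|+D|X_2|-\ce(X_1,X_2)\le(1+15\zeta)D^2$. Hence $\ce(\cN_1(x),\cN_2(x))\ge(1-28\zeta)D^2$, contrary to~\eqref{eq:loose}.
\end{proof}

\section{Finding packings when there are few rows}\label{sec:few}

Here we carry out steps (i)--(iii) of the outline. Claim~\ref{reach} identifies the exchanges that are available, Claim~\ref{balance} performs step (ii), and Claim~\ref{absorb} performs step (iii).

\begin{lemma}\label{few}
Suppose that $1/D\ll\eps\ll\eps'\ll1/k$, that $q(\eps)\le k-3$ and that $q(\eps')\le k-2$. Then $G$ has a perfect packing.
\end{lemma}

\noindent\emph{Proof.} Choose further parameters so that
\[
1/D\ll\theta\ll\zeta\ll\gamma\ll\eps\ll\eta\ll\beta\ll\gamma'\ll\eps'\ll1/k .
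\]
Take $W^0,\dots,W^q$ from Lemma~\ref{decomp} and $\mu$ from Lemma~\ref{fair}. For $x\in V_c$ and $T\sub V_c$, let $\mc F(x,T)$ be the family of $k$-cliques $Q$ containing a vertex $y\in T$ such that $Q-y+x$ is a clique. Define
\[
R(x)=\{y\in V_c:\mu(\mc F(x,\{y\}))\ge\theta/n\}.
\]
Call a transversal \emph{simple} if it has at most one vertex in each row. For distinct $c,j,j'$ and $T\sub V_c$, let $\mc E(T,j,j')$ be the family of simple $k$-cliques that meet each of $T$, $W^0_j$ and $W^0_{j'}$.

\begin{claim}\label{reach}\textbf{(Available exchanges)} Let $x\in V_c$.
\begin{enumerate}[(i)]
\item If $y\in V_c$ $\gamma$-helps $x$ in some column, then $y\in R(x)$. In particular, if $x$ lies in a row $W^i$ then $W^i_c\sub R(x)$.
\item If $x$ is $\gamma$-loose, then $|V_c\sm R(x)|\le(1+\zeta)D$.
\item If $T\sub V_c$ and $|T|\ge D/2$, then $\mu(\mc E(T,j,j'))\ge\theta$.
\end{enumerate}
\end{claim}

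\begin{proof}
In each part we consider an arbitrary greedy rule and then apply Lemma~\ref{fair}.

For (i), let $y$ help $x$ in $V_h$. With probability at least $1/k^2n$ the ordering begins with $V_c$ and ends with $V_h$, and $y$ is selected. By~\eqref{eq:tele}, the next $k-2$ vertices are then all adjacent to $x$ with probability at least $1/k$. The last menu consists of neighbours of $y$, so it yields a neighbour of $x$ with probability at least $\gamma$. Thus $\mu(\mc F(x,\{y\}))\ge\gamma/k^4n\ge\theta/n$. If $x$ and $y$ lie in the same row, then $|\cN_h(x)\sm\cN_h(y)|\le6\beta D$ for any $h\ne c$ by~\eqref{eq:row}, so $y$ helps $x$.

For (ii), let $x$ be loose via $(j,h)$, and suppose that $T=V_c\sm R(x)$ has more than $(1+\zeta)D$ vertices. The ordering begins $V_j,V_c$ and ends with $V_h$ with probability at least $k^{-3}$. The first vertex is then a neighbour of $x$ that helps it in $V_h$ with probability at least $\gamma/k$. The second menu omits only $D$ vertices of $V_c$, so it yields a vertex of $T$ with probability at least $\zeta/k$. As in (i), all later vertices are adjacent to $x$ with probability at least $\gamma/k$. So $\mu(\mc F(x,T))\ge\gamma^2\zeta/k^7>\theta$, which contradicts the definition of $R(x)$.

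For (iii), condition on the ordering beginning $V_c,V_j,V_{j'}$. The second and third menus have at least $(k-2)D$ vertices, and as $q\le k-3$ each contains at least $D/2$ core vertices. Every later menu has at most $2k\beta D$ vertices in rows that have already been met. So $\pi(\mc E(T,j,j'))\ge k^{-3}(2k)^{-3}(1-2k^2\beta)\ge k\theta$.
\end{proof}

We call the sets $T$ used in the rest of this proof \emph{targets}. Each is defined, in one of a bounded number of ways, from the objects already fixed and a sequence of at most $2k$ vertices. So we can list all possible targets in advance, and there are $n^{O(k)}$ of them. Apply Lemma~\ref{almost}, with $\theta^2$ in place of $\theta$, to the families
\[
\mc F(x,T)\ \text{ with }T\sub R(x),\ |T|\ge\theta n,\qquad\text{and}\qquad\mc E(T,j,j')\ \text{ with }|T|\ge D/2,
\]
where $T$ is a target. Let $\mc M_0$ be the resulting packing.

We will modify a family $\mc M$ of disjoint transversals, starting from $\mc M=\mc M_0$. In total we will alter or delete $O^*(n^{2/3})<n^{3/4}$ members. Hence each of the above families always has an unaltered member in $\mc M$. Call a transversal \emph{admissible} if those of its vertices that share a row with another of its vertices together form a clique. Cliques and simple transversals are admissible.

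\begin{claim}\label{balance}\textbf{(Balancing the rows)}
There is a partition of $V$ into admissible transversals, all but $O^*(n^{2/3})$ of which belong to $\mc M_0$.
\end{claim}

\begin{proof}
We keep all members of $\mc M$ admissible. Let $L$ be the set of uncovered vertices, let $\ell=|L|/k$, and put $a_i=|L\cap W^i|-\ell$ for $i\in[q]$. Initially $\sum_i a_i^+\le kn^{2/3}$. We show that while this sum is positive it can be decreased by $O^*(1)$ changes to $\mc M$.

First delete at most $5k^2$ simple cliques, taken from families $\mc E(W^i_c,j,j')$, so that every $W^i_c$ with $0\le i\le q$ has at least five uncovered vertices. No $a_i$ increases. We may assume that some $a_h$ is still positive. For $i\in[q]$ and $0\le j\le q$, draw an arc $i\to j$ if some member of $\mc M$ misses $W^i$ and meets $W^j$. Call a row vertex \emph{single} if it is uncovered, or is the only vertex of its row in its member of $\mc M$. Call $j$ a \emph{sink} if $j=0$, or $a_j<0$, or the row $W^j$ contains two adjacent single vertices.

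Let $J$ be the set of indices reachable from $h$, including $h$. Suppose for a contradiction that $J$ contains no sink, so $J\sub[q]$ and $\sum_{i\in J}a_i>0$. For $i\in J$, let $m_i$ be the number of members of $\mc M$ that miss $W^i$, and let $s_i=\sum_{P\in\mc M}(|P\cap W^i|-1)^+$. Each set $P\cap W^i$ is a clique. Applying Lemma~\ref{excess} to the non-empty ones, together with the uncovered vertices of $W^i$, gives
\[
a_i+s_i-m_i=|W^i|-n\le s_i/2k .
\]
A member of $\mc M$ that misses some $W^i$ with $i\in J$ is contained in $\bigcup_{j\in J}W^j$. If it meets $b$ of these rows, it contributes $k-b$ to $\sum_{i\in J}s_i$, and $|J|-b\le(1-1/k)(k-b)$ to $\sum_{i\in J}m_i$. Hence $\sum_{i\in J}m_i\le(1-1/k)\sum_{i\in J}s_i$, which gives the contradiction $\sum_{i\in J}a_i\le0$.

Take a shortest path, possibly of length zero, from $h$ to a sink $g$. By minimality, its arcs are witnessed by distinct members of $\mc M$. For each arc $i\to j$, with witness $P$, replace one vertex of $P\cap W^j$ by an uncovered vertex of $W^i$ from the same column. This preserves admissibility. The net effect on the numbers $a_i$ is to subtract one from $a_h$ and, if $g\ne0$, to add one to $a_g$. So we have succeeded if $g=0$ or if $a_g$ was negative.

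Otherwise $W^g$ contains adjacent vertices $u,v$, which are still single. If either is covered, substitute for it an uncovered vertex of the same row and column. Now add to $\mc M$ a transversal consisting of $u$, $v$, one uncovered vertex from each other row, and $k-q-1$ uncovered core vertices. It is admissible, it reduces $a_g$ by one, and it changes no other $a_i$. So again we have succeeded.

After $O^*(n^{2/3})$ changes, all $a_i$ are at most zero. Form a bipartite multigraph between the rows and the columns, with one edge for each uncovered row vertex. Its maximum degree is at most $\ell$, so by K\H{o}nig's theorem it splits into $\ell$ matchings. Filling these up with the uncovered core vertices partitions $L$ into simple transversals.
\end{proof}

Let $\mc M$ now be the partition given by Claim~\ref{balance}.

\begin{claim}\label{absorb}\textbf{(Repairing a transversal)}
If $P\in\mc M$ is not a clique, then we can replace $P$ and $O(k)$ unaltered members of $\mc M_0$ by a packing with the same vertex set.
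\end{claim}

\begin{proof}
Delete $P$ from $\mc M$. If $x$ is uncovered and $T\sub R(x)$ is a target of size at least $\theta n$, we can \emph{move $x$ to $T$}: take an unaltered $Q\in\mc F(x,T)$, and replace it by $Q-y+x$, where $y\in Q\cap T$. Then $y$ is uncovered instead of $x$. We aim to make the $k$ uncovered vertices a clique. Let $K$ be a clique of uncovered vertices, and $x\in V_c$ an uncovered vertex outside $K$. We have three operations.
\begin{enumerate}[(a)]
\item Suppose that $x$ lies in a row $W^i$ disjoint from $K$, and that $K$ consists of row vertices and good vertices. By~\eqref{eq:row} and (W2), $K$ has at least $D/2$ common neighbours in $W^i_c$. By Claim~\ref{reach}(i) we can move $x$ to one of them.
\item Suppose that $x\in W^0$. Then $x$ is $\gamma$-free by (W3) and Lemma~\ref{free}. If it is not already $\gamma$-loose, we can move it to a $\gamma$-loose vertex by Claim~\ref{reach}(i).
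\item Suppose that $x$ is $\gamma$-loose and $|K|\le k-2$. Then $K$ has at least $2D$ common neighbours in $V_c$. By Claim~\ref{reach}(ii) at least $D/2$ of them lie in $R(x)$, and we can move $x$ to one of these.
\end{enumerate}

Let $K$ initially consist of the vertices of $P$ that share a row with another vertex of $P$. This is a clique, as $P$ is admissible. Enlarge it by applying (a) to the other row vertices of $P$ in turn. If $P$ misses the core we are done. Otherwise, by (b) and (c), we arrive at a $(k-1)$-clique $K$ and a $\gamma$-loose vertex $x$ in the remaining column, say $V_3$.

Next we improve $x$. As $q(\eps')\le k-2$, Corollary~\ref{manyfree} and Claim~\ref{reach}(ii) show that $R(x)$ contains at least $D/4$ good $\gamma'$-free vertices. Move $x$ to one of them. If this vertex is not $\gamma'$-loose, it has at least $\gamma'D/2$ good $\gamma'$-loose helpers in $V_3$, and we move it to one of those. So we may assume that $x$ is good and $\gamma'$-loose, say via $(1,2)$. By~\eqref{eq:notloose}, $x\in W^0$.

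Let $T$ be the set of common neighbours of $K$ in $V_3$, so $|T|\ge D$. Take an unaltered clique $Q=\{v_1,\dots,v_k\}\in\mc E(T,1,2)$, where $v_j\in V_j$, and replace it by $K+v_3$. The uncovered vertices now form the simple transversal $Q-v_3+x$, in which $v_1$, $v_2$ and $x$ lie in the core. Starting from the clique $\{x\}$, apply (a)--(c) to $v_4,\dots,v_k$, treating the row vertices first. This gives an uncovered clique $K_0+x$ with $|K_0|=k-3$. Use (b) to turn $v_1,v_2$ into $\gamma$-loose vertices $x_1,x_2$, and put $x_3=x$.

For $j\in[3]$ let $R_j$ be the set of common neighbours of $K_0$ in $R(x_j)$. By Claim~\ref{reach}(ii), $|R_j|\ge3D-(1+\zeta)D$, so Lemma~\ref{triangles} applies. Suppose first that $R_1\cup R_2\cup R_3$ spans at least $\zeta D^3$ triangles. Move $x_1$ to a vertex of $R_1$ lying in at least $\zeta D^3/2n$ of them. Move $x_2$ to a vertex of $R_2$ lying in at least $\zeta D^3/4n^2$ of the triangles through the first vertex. Then move $x_3$ to a vertex completing one of these triangles. By averaging, each of the three targets has size at least $\zeta D^3/4n^2\ge\theta n$. In the other outcome of Lemma~\ref{triangles}, keep $x$ and move $x_1,x_2$ in the same way to an edge between $R_1$ and $R_2$ that forms a triangle with $x$. In both cases the uncovered vertices form a $k$-clique, which we add to $\mc M$.
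\end{proof}

Applying Claim~\ref{absorb} to each of the $O^*(n^{2/3})$ members of $\mc M$ that are not cliques proves Lemma~\ref{few}. \qed

\section{Finding packings when there are many rows}\label{sec:many}

The treatment of bad vertices, row sizes and parity in this section is adapted from \cite[Section~7]{KM2}. It is shorter here because a typical clique uses at most two core vertices.

\begin{lemma}\label{many}
Suppose that $1/D\ll\eps\ll\eps'\ll1/k$, and that either $q(\eps)=k$ or $q(\eps)=q(\eps')=k-2$. Then $G$ has a perfect packing or is exceptional.
\end{lemma}

\noindent\emph{Proof.} Choose $\eps\ll\eta\ll\beta\ll\gamma'\ll\eps'$, take $W^0,\dots,W^q$ from Lemma~\ref{decomp}, and put $p=k-q\in\{0,2\}$. Call $X\sub V$ \emph{balanced} if each of its vertices has at most $\eta D$ conflicts outside its own set $W^i$, and for some integer $d\ge(1-\beta)D$ we have
\[
|X\cap W^i_j|=d\quad\text{and}\quad|X\cap W^0_j|=pd\qquad\text{for all }i\in[q],\ j\in[k].
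\]

\begin{claim}\label{glue}\textbf{(Joining the rows)}
If $X$ is balanced, and either $p=0$ or $G[X\cap W^0]$ has a perfect matching, then $G[X]$ has a perfect packing.
\end{claim}

\begin{proof}
Start with the $kd$ edges of the matching, or with $kd$ empty cliques if $p=0$. We add one row at a time. Suppose that we have $kd$ cliques of size $t<k$, with $td$ of them meeting each column, and that $W^i$ is the next row. Join each clique to the vertices of $X\cap W^i$ in the columns that it misses. This bipartite graph is $(k-t)d$-regular, so it has a perfect matching. We can therefore assign each clique to a column that it misses, so that every column receives $d$ cliques.

Each clique assigned to $V_j$ can be extended by all but $k\eta D$ vertices of $X\cap W^i_j$, and each of these vertices extends all but $\eta D$ of the cliques. As $k\eta D\le d/2$, Hall's theorem lets us extend the $d$ cliques by distinct vertices.
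\end{proof}

\begin{claim}\label{tutte}\textbf{(Matching the core)}
If $p=2$, $X$ is balanced and $H=G[X\cap W^0]$ has no perfect matching, then $H$ has exactly two components, both of odd order.
\end{claim}

\begin{proof}
Write $S=V(H)$. Since $|S|$ is even, Tutte's theorem gives $U\sub S$ such that $H-U$ has at least $|U|+2$ odd components. Call a column $V_j$ \emph{light} if $|S_j\sm U|\ge(1+\beta)D$. In that case every component of $H-U$ not contained in $V_j$ has at least $\beta D$ vertices in $V_j$, so there are at most $3/\beta$ such components. If $V_j$ is not light, then $|U_j|\ge(1-3\beta)D$.

Suppose that no column is light. Taking one vertex from each component gives an independent set $I$ with $|I|\ge(1-3\beta)kD>2d$. It meets at least two columns, so $|I_j|\le D$ for all $j$, and hence $|I_j|\ge(1-3k\beta)D$ for all $j$. Then $I,W^1,\dots,W^{k-2}$ are disjoint $\eps'$-rows, contrary to $q(\eps')=k-2$.

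Suppose that $V_j$ is the only light column. Then $|U|\ge2(1-3\beta)D$, so more than $D$ components are isolated vertices in $V_j$. Every vertex outside $V_j$ has a neighbour among these, so $S\sm V_j\sub U$. But then $|U|\ge4d$, while $H-U$ has at most $2d$ vertices.

So two columns are light. There are then at most $6/\beta$ components, whence $|U|\le\beta D$. It follows that every component has at least $(1-3\beta)D$ vertices in each column. Thus there are at most two components, and $U=\emptyset$.
\end{proof}

Suppose first that $p=2$ and that every row is an independent set of size $n$. Then each row has exactly $D$ vertices in each column, and no conflict leaves a row. So $V$ is balanced, with $d=D$. By the two claims, either $G$ has a perfect packing or the core has two odd components. In the latter case the degree condition forces each component to be a complete $k$-partite graph with $D$ vertices in each column, so $G$ is exceptional.

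From now on we exclude this situation. We will remove $O^*(\eta)D$ cliques so as to leave a balanced set. Whenever there are at least $\beta D/2k$ choices for a vertex, we can therefore take one that is good and has not been used or reserved. We extend cliques in the following ways.
\begin{enumerate}[({E}1)]
\item A clique of row vertices and good vertices that misses the row $W^i$ and the column $V_j$ has at least $D/2$ common neighbours in $W^i_j$.
\item If $p=2$, a clique that misses $V_j$ and has at most one core vertex has at least $D/2$ common neighbours in $W^0_j$.
\item Given $v\in W^0$ and at most $k-1$ rows, we can extend $v$ to a clique by adding a good vertex from each of these rows.
\end{enumerate}
Here (E1) and (E2) follow from~\eqref{eq:row}, (W1) and (W2). For (E3), say that a column $V_j$ not containing $v$ is \emph{open} for $W^i$ if $v$ has at least $\beta D/k$ neighbours in $W^i_j$. By (W3) every row has an open column. Each of the $k-1$ columns is open for all but at most one row, as $v$ has at most $D$ conflicts in it. So Hall's theorem gives distinct open columns for the chosen rows, and by (W2) we can pick the vertices greedily.

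Put $e_i=|W^i|-n$ for $i\in[q]$, so $|e_i|\le k\eta D$. If $e_i>0$, then Lemma~\ref{excess}, applied to a maximal matching and the unmatched vertices, shows that $W^i$ contains $e_i$ disjoint edges. Reserve these edges.

\nib{Case 1: $p=0$.} Here $\sum_ie_i=-|W^0|$. So the reserved edges and the core vertices can be assigned to the rows with $e_i<0$, in such a way that $W^i$ receives $-e_i$ of them. By (E1) and (E3), extend each to a $k$-clique that misses its assigned row, by adding one vertex from every other row that it does not yet meet. Remove these cliques.

\nib{Case 2: $p=2$.} By (E1) and (E2), extend each reserved edge by one vertex from every other row and one good core vertex. For each $i$ with $e_i<0$, take $-e_i$ triangles of good core vertices, and use (E1) to extend each by one vertex from every row other than $W^i$. If all $e_i$ are zero, then some row contains an edge, and we take one clique of each of these two kinds for that row. Remove all these cliques. Note that at least one of them meets the core in an odd number of vertices, all of them good.

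To find each triangle, observe that by Corollary~\ref{manyfree} there is a good unused $\gamma'$-loose vertex, which lies in the core by~\eqref{eq:notloose}. Apply Lemma~\ref{triangles}, with $\beta,\gamma'$ in place of $\zeta,\gamma$, to this vertex and the good unused core vertices in the three relevant columns. Either outcome gives a triangle.

\medskip

In both cases, use (E1)--(E3) to cover each remaining bad vertex by a \emph{standard} clique, meaning one with a vertex in each row and $p$ vertices in the core. Remove these cliques too, and let $X'$ be the set that is left. For some $m$, every row and every column contains exactly $m$ vertices of $X'$.

Let $d$ be the largest integer such that $|X'\cap W^i_j|\ge d$ and $|X'\cap W^0_j|\ge pd$ for all $i\in[q]$ and $j\in[k]$. Then $d=(1+O^*(\eta))D$. Form a bipartite multigraph by joining row $W^i$ to column $V_j$ with $|X'\cap W^i_j|-d$ edges. Each row has degree $m-kd=O^*(\eta)D$, and each column has at most this degree. By K\H{o}nig's theorem the multigraph splits into $m-kd$ matchings, each covering all the rows. For each matching, use (E1) and (E2) to remove a standard clique whose row vertices lie in the columns that it prescribes. The remaining set $X$ is balanced.

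By Claims~\ref{glue} and~\ref{tutte} we are done, unless $p=2$ and $G[X\cap W^0]$ has two odd components $Y$ and $Z$. Each of these has at least $2d-D\ge(1-2\beta)D$ vertices in every column, and so at most $D$. Hence each vertex of $Y\cup Z$ has at most $2\beta D$ conflicts in each column of its own component. Take a removed clique $Q$ such that $P=Q\cap W^0$ consists of one or three good vertices. Each vertex of $P$ has at least $D/4$ neighbours in $Y$ or in $Z$, and we attach it to such a component. Exactly one of the two enlarged sets has odd size, say the one containing $Y$.

By~\eqref{eq:row} we can greedily choose $P'\sub Y$, in the same columns as $P$, such that $(Q\sm P)\cup P'$ is a clique. Use this clique in place of $Q$. The remaining set is still balanced, and its core is now the disjoint union of two connected sets of even size. So this core has no odd component, and Claims~\ref{tutte} and~\ref{glue} complete the packing. \qed

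\section{Completing the proof of Theorem~\ref{main}}\label{sec:proof}

We first combine the two cases.

\begin{proof}[Proof of Theorem~\ref{square}]
Delete edges one at a time for as long as the graph remains a $(k,D)$-graph that is not exceptional. Let $G$ be the final graph. Either no edge of $G$ can be deleted without violating the degree condition, or $G$ is an exceptional graph with one added edge. In both cases $G$ is reduced.

Choose $\eps\ll\eps'\ll\eps''\ll1/k$ to be fixed powers of $1/k$, and take $C_0$ large enough that $1/D\ll\eps$. If $q(\eps')\le k-2$, then Lemma~\ref{few} or Lemma~\ref{many} applies. Otherwise, let $B$ be the complement of $k-1$ disjoint $\eps'$-rows. By~\eqref{eq:row}, $|B_j|=(1\pm k\eps')D$ for all $j$, and only $O^*(\eps')D^2$ conflicts leave $B$. The two parts of Proposition~\ref{sparse} show that $B$ contains an $\eps''$-row. So $q(\eps'')=k$, and Lemma~\ref{many} applies with $\eps''$ in place of $\eps$.
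\end{proof}

For the reductions, note that when $r\ge3$ the conflicts of $\Gamma_{n,r,k}$ form a graph with $k-1$ components. Each label from $3$ to $k$ gives a complete $r$-partite component, and the labels $1$ and $2$ are the two sides of a connected bipartite component. So the labelling is unique, up to permuting $3,\dots,k$ and interchanging $1$ and $2$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $D=\lfloor n/k\rfloor$, so that each vertex has at most $D$ conflicts in each class. If $r=2$, then $k=2$ and Hall's theorem gives a perfect matching. So let $r\ge3$.

\nib{Case 1: $n=kD$ and $D\ge r^{C_0}$.} Add $r-k$ new independent sets, each with $D$ vertices in every class, and let no conflict leave any of them. The result is an $(r,D)$-graph $G^+$, to which Theorem~\ref{square} applies. A perfect $K_r$-packing of $G^+$ has $rD$ cliques, so each of them has exactly one vertex in each new set. Deleting these vertices leaves a perfect $K_k$-packing of $G$. If instead $G^+$ is exceptional, then $rD$ is odd and each new set is the set of vertices with some label at least $3$. Hence $G\cong\Gamma_{n,r,k}$.

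\nib{Case 2: $n=kD$ and $rn\ge k^{C_1}$, for a large absolute constant $C_1$.} Let $s$ be the odd member of $\{k+3,k+4\}$, and let $b_0=(s+1)^{C_0}$. If $r<(2s+1)b_0+s^2$, then $r$ is at most a fixed power of $k$, so $D\ge r^{C_0}$ and Case~1 applies. Otherwise we can write $r=sa+(s+1)b$ with integers $a,b\ge b_0$.

Group the classes arbitrarily into $s$ bundles of $a$ classes and $s+1$ bundles of $b$ classes, and ignore the edges inside bundles. Regarding the bundles as classes, we obtain an $s$-partite graph and an $(s+1)$-partite graph whose vertex sets partition $V(G)$. Both fall under Case~1, with $aD$ and $bD$ in place of $D$. The second has a perfect $K_k$-packing, since $s+1$ is even. So if $G$ has none, then $saD$ is odd, hence $rD$ is odd, and every grouping makes the first graph a copy of $\Gamma_{an,s,k}$.

In such a copy, the degree condition allows each class of $G$ at most $D$ vertices of each label, so it has exactly $D$. As $s\ge5$, any three, four or five classes of $G$ can be put in different bundles, and therefore induce a graph of Construction~\ref{gamma}. Fix a labelling of this kind on $V_1\cup V_2\cup V_3$. By uniqueness, it extends to $V_1\cup V_2\cup V_3\cup V_i\cup V_j$ for any $i$ and $j$. These extensions agree, because the label of a vertex outside $V_1$ is determined by its conflicts in $V_1$. Thus $G\cong\Gamma_{n,r,k}$.

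\nib{Case 3: $n=kD+u$ with $0<u<k$, and $rn\ge k^{C_1+1}$.} Note that $k\mid ru$. Write out the sequence $1,\dots,r$ a total of $u$ times, and cut the result into intervals of length $k$. For each interval, greedily remove a $k$-clique in the corresponding classes. This is possible because at each step there are at least $n-(k-1)D\ge u$ common neighbours, of which fewer than $u$ have been used.

If $D=0$ we are done. Otherwise the remaining graph $G'$ has classes of size $kD\ge n/2$, so Case~2 applies to it. We may assume that $G'\cong\Gamma_{kD,r,k}$. Every vertex of $G'$ then has $D$ conflicts within $G'$ in each other class, so no removed vertex conflicts with a vertex of $G'$. Interchange a vertex $v$ of a removed clique with a vertex of $G'$ from the same class. The altered set is still a clique. The new remaining graph is not $\Gamma_{kD,r,k}$, since $v$ has no conflicts in it, so by Case~2 it has a perfect $K_k$-packing.

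\medskip

Cases 2 and 3 prove the theorem with $C=C_1+1$.
\end{proof}

\section{Concluding remarks}

The exponent $C$ can be computed from the proof, but it is large and we have not tried to optimise it. Cases~1 and~3 above use the size of $G$ only in order to appeal to Theorem~\ref{square}. So the modified Fischer conjecture for all $n$ and $k$ would imply Theorem~\ref{main} with no lower bound on $rn$.

We have not settled the conjecture when $n$ is smaller than a large power of $k$. Our exchanges are only guaranteed to be available in a polynomially small proportion of the cliques, so the method needs $D$ to exceed a power of $k$. The other extreme, $D=1$, includes Yuster's conjecture~\cite{Y} on factors of independent transversals, for which Zhang~\cite{Z1} recently proved an asymptotic version.

\end{document}
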